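\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Curvature and the failure of Delaunay triangulations\\
in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

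\begin{document}

\maketitle

\begin{abstract}
Boissonnat, Dyer, Ghosh and Martynchuk constructed, in each dimension
$m\geq3$, a Riemannian manifold containing arbitrarily dense generic nets
whose Delaunay complexes are not triangulations. We show that a closed
manifold of dimension $m\geq3$ has this property if and only if its
sectional curvature is not constant. For $\eps$-nets the failure can
withstand displacements of order $\eps^3$, and this order is optimal. We
also determine how likely the failure is. The Delaunay complex of a
Poisson sample of intensity $n$ triangulates the manifold with
probability $\exp(-(\Lambda+o(1))n^{1-4/m})$, where $\Lambda$ is an
explicit integral, quadratic in the curvature, that vanishes only for
constant curvature. For every other metric the probability therefore
tends to one in dimension three, to a number strictly between zero and
one in dimension four, and to zero in all higher dimensions.
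\end{abstract}

\section{Delaunay complexes and curvature}

Let $\M$ be a smooth, closed, connected Riemannian manifold of dimension
$m$, with distance $d$ and open balls $B(x,\rho)$, and let $P\subset\M$
be finite. For $x\in\M$ write $R(x)=d(x,P)$, and let $\tau(x)$ be the set
of points of $P$ nearest to $x$. Then $B(x,R(x))$ is the largest ball
about $x$ that is \emph{empty}, meaning disjoint from $P$; it is called a
\emph{Delaunay ball}. The \emph{Voronoi face} of a nonempty set
$\sigma\subset P$ is
\[
  \V(\sigma)=\{x\in\M\mid \sigma\subset\tau(x)\}.
\]
The sets $\sigma$ with $\V(\sigma)\neq\emptyset$ are the simplices of the
\emph{Delaunay complex} $\Del(P)$. This abstract complex
\emph{triangulates} $\M$ if its geometric realisation is homeomorphic to
$\M$. We call $P$ \emph{generic} if no $m+2$ of its points are
equidistant from a point of $\M$.

In Euclidean space, genericity is enough to make the Delaunay complex a
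triangulation~\cite{Delaunay}. On a Riemannian surface it is enough once
$P$ is sufficiently dense~\cite{Leibon,DZM}, and the same was announced
for all dimensions by Leibon and Letscher~\cite{LL}. Building on examples
for the restricted Delaunay complex~\cite{CDR,BGO}, Boissonnat, Dyer,
Ghosh and Martynchuk~\cite{BDGM} refuted that claim. For each $m\geq3$
they designed a metric for which, at every small scale, some generic net
contains an $m$-simplex with two Delaunay balls. The Delaunay complex is
then not a triangulation, and this persists under sufficiently small
perturbations. Their argument uses the reflection symmetries of the
chosen metric, and does not say which other metrics are affected.

On the positive side, Boissonnat, Dyer and Ghosh~\cite{BDG} showed that a
dense net in any $\M$ can be perturbed so that its Delaunay complex is a
triangulation. Their algorithm enforces \emph{protection}: the Delaunay
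ball of each $m$-simplex is kept a definite distance from all the other
sample points. Random samples have been studied on surfaces, where they
do give triangulations~\cite{Leibon,BNP}. In higher dimensions Calka,
Chapron and Enriquez~\cite{CCE} found the effect of curvature on the mean
number of vertices of a Poisson--Voronoi cell. We know of no earlier
result deciding whether the Delaunay complex of a random sample
triangulates a manifold of nonconstant curvature when $m\geq3$.

Here we identify the metrics for which the obstruction occurs, and we
measure it. It occurs at all small scales in \emph{every} manifold of
dimension $m\geq 3$ whose sectional curvature is not constant, and at
scale $\eps$ it survives displacements of order $\eps^3$
(Theorem~\ref{thm:nets}). Neither the hypothesis on the curvature nor the
exponent can be improved (Theorem~\ref{thm:converse}). This may be
compared with Beem's theorem that constant curvature is characterised by
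totally geodesic bisectors~\cite{Beem}. For a Poisson sample of intensity
$n$ we find the leading term of the logarithm of the probability of a
triangulation (Theorem~\ref{thm:random}). It is of order $n^{1-4/m}$, so
the critical dimension for random samples is four. In particular, a dense
Poisson sample of any closed Riemannian $3$-manifold gives a Delaunay
triangulation with high probability, without any perturbation.

\section{A qualitative picture}

This section explains where the curvature and the exponents come from. It
is heuristic, and the proofs do not depend on it.

Take $m+1$ points on an $(m-2)$-sphere in $\R^m$. They are equidistant
from every point of the axis of that sphere, a line with some direction
$e$. The reason is that the affine dependence $(\mu_i)$ among the points
makes $\sum\mu_i d(\cdot,p_i)^2$ vanish identically. Now place the
configuration in $\M$ at scale $\eps$, and use $\eps$ as the unit of
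length. Along the axis, curvature adds to this function a quadratic term
of size $\eps^2$. Its coefficient is obtained by pairing the $\mu_i$ with
sectional curvatures of planes containing $e$. If these curvatures are
not all equal, then the coefficient is nonzero for most configurations.

Moving one point by about $\eps^2$ in these units adjusts the constant
and linear terms, so we can give the quadratic two real roots. These are
two circumcentres. The Voronoi edge that joins them has the same simplex
at both ends, and this is the mechanism of~\cite{BDGM}. In the original
units the room for manoeuvre is $\eps^3$.

For $m+1$ points, lying on an $(m-2)$-sphere is a condition of
codimension two. A random Delaunay simplex should thus be affected with
probability of order $\eps^2\cdot\eps^2$, weighted by the square of the
curvature coefficient. There are about $n=\eps^{-m}$ simplices, which
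suggests $n^{1-4/m}$ obstructions.

The main difficulty is to show that nothing else goes wrong more often.
Protection is of no help here. Having $m+2$ points on a sphere is a
condition of codimension one, so we expect about $n^{1-2/m}$ places where
curvature changes the combinatorics of the Delaunay complex. We therefore
do not compare $\Del(P)$ with a Euclidean complex. Instead we show
directly that the Voronoi faces are balls, by minimising $R$ on each of
them.

\section{An obstruction wherever the curvature is not constant}
\label{sec:nets}

From now on $m\geq3$. The set $P$ is \emph{$\eps$-dense} if $R<\eps$
everywhere, and it is an \emph{$\eps$-net} if, in addition, its points
are at least $\eps$ apart. A \emph{$\delta$-perturbation} of $P$ is
obtained by moving each point a distance at most $\delta$. A facet of an
$m$-simplex $\sigma\in\Del(P)$ is \emph{free} if $\sigma$ is the only
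simplex properly containing it. Near an interior point of a free facet
the complex is a closed half-space, so a complex with a free facet does
not triangulate $\M$.

\begin{theorem}\label{thm:nets}
Suppose that $m\geq3$ and that the sectional curvature of $\M$ is not
constant. There are $\eps_0,\theta>0$ such that, for every
$0<\eps<\eps_0$, some generic $\eps$-net $P\subset\M$ has the following
property. The Delaunay complex of $P$, and that of every
$\theta\eps^3$-perturbation of $P$, has a free facet and hence does not
triangulate $\M$.
\end{theorem}

The letters $C$ and $c$ denote positive constants that depend only on
$\M$. Fix $\rho_*>0$ such that $20\rho_*$ is less than the convexity
radius and the injectivity radius, and put $f_p=d(\cdot,p)^2$. The
\emph{$\rho$-chart at $x$} is the parametrisation
$y\mapsto\exp_x(\rho y)$ by vectors $y\in T_x\M$. In it we have the
standard expansion
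\begin{equation}\label{eq:dist}
  \rho^{-2}d(\exp_x\rho y,\exp_x\rho v)^2
  =|y-v|^2-\frac{\rho^2}{3}\ip{\Rm(v,y)y}{v}+O(\rho^3),
\end{equation}
where $\Rm$ is the curvature tensor. For bounded $y$ and $v$, the error
bound holds in the $C^2$ norm with respect to $(y,v)$, uniformly in $x$.

For a unit vector $e\in T_x\M$, let $J_e\colon v\mapsto\Rm(v,e)e$ be the
Jacobi operator on $e^\perp$. Let $J_e^\circ$ be its trace-free part, and
$|J_e^\circ|$ the Hilbert--Schmidt norm. If $J_e^\circ=0$ for all $e$,
then tangent planes that share a line have equal curvature. By Schur's
theorem, $J^\circ$ therefore vanishes identically if and only if $\M$ has
constant curvature.

Let $u=(u_0,\dots,u_m)$ be unit vectors in $e^\perp$, written in
orthonormal coordinates on that space. Define the cofactors $\mu_i$ and
the number $D$ by
\[
  \sum_i\mu_it_i=\pm\det\,(1,u_i,t_i)_{0\leq i\leq m}
  \quad(t\in\R^{m+1}),
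  \qquad
  D=\sum_i\mu_i\ip{J_eu_i}{u_i},
\]
with the sign chosen so that $\mu_0\geq0$. Then $\sum\mu_i=0$ and
$\sum\mu_iu_i=0$. Moreover, $\mu_j\neq0$ exactly when the $u_i$ with
$i\neq j$ are affinely independent. Spheres carry their usual measure,
and $\omega$ denotes the measure of $S^{m-2}$.

\begin{lemma}\label{lem:D}
We have
$\displaystyle\frac{1}{(m+1)!}\int D^2\,du
=\frac{2\,\omega^{m+1}}{(m+1)(m-1)^m}\,|J_e^\circ|^2$.
\end{lemma}

\begin{proof}
Up to sign, $D=\det(\phi_j(u_i))$, where the functions $\phi_j$ on
$S^{m-2}$ are the constant $1$, the $m-1$ coordinates, and
$v\mapsto\ip{J_e^\circ v}{v}$. They are mutually orthogonal, and their
mean squares are $1$, $1/(m-1)$ and $2|J_e^\circ|^2/((m-1)(m+1))$
respectively. Expand $D^2$ as a sum over pairs of permutations. Only the
$(m+1)!$ diagonal terms have nonzero integral.
\end{proof}

\begin{definition}\label{def:datum}
A \emph{sliver datum} consists of $x,e,u$ as above, with all
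$\mu_i\neq0$, together with real numbers $r>0$, $h\in(0,1)$ and
$\beta\neq0$. Put $h_0=h+\eps^2\beta/\mu_0$. When $|h_0|<1$, put
$b=\sqrt{1-h^2}$, $b_0=\sqrt{1-h_0^2}$, and
\[
  w_0=h_0e+b_0u_0,\qquad w_i=he+bu_i\quad(1\leq i\leq m).
\]
The associated \emph{sliver} $\sigma_\eps$ has the vertices
$p_i=\exp_x(\eps rw_i)$. We also set
\begin{equation}\label{eq:s}
  s=-\frac{6\beta}{rb^2D}\qquad(s=\infty\text{ if }D=0).
\end{equation}
\end{definition}

Fix a datum and work in the $\eps$-chart at $x$. Let
\[
  F_i(y)=\eps^{-2}f_{p_i}(\exp_x\eps y),\qquad
  G_\eps=\eps^{-2}\sum_i\mu_iF_i .
\]
Thus $F_i(0)=r^2$ and $G_\eps(0)=0$. We have
$\sum\mu_i|y-rw_i|^2=-2r\ip{y}{\sum\mu_iw_i}$, and
$\eps^{-2}\sum\mu_iw_i\to\beta e-(\beta h/b)u_0$ as $\eps\to0$. By
\eqref{eq:dist}, $G_\eps$ therefore converges in $C^1$ on bounded sets to
a polynomial $G_0$, which on the axis $\R e$ is
\begin{equation}\label{eq:G}
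  G_0(\xi e)=-2r\beta\xi-\tfrac13r^2b^2D\,\xi^2
  =-2r\beta\,\xi\,(1-\xi/s).
\end{equation}
The Euclidean ball with centre $\xi e$ whose boundary passes through the
limiting vertices is
\[
  B_\xi=\{y\mid |y|^2-r^2-2\xi(\ip{y}{e}-rh)<0\}.
\]
The defining inequality is affine in $\xi$. Hence
\begin{equation}\label{eq:pencil}
  B_\xi\subset B_0\cup B_{\xi'}\qquad
  \text{whenever $\xi$ lies between $0$ and $\xi'$.}
\end{equation}

\begin{lemma}\label{lem:free}
Fix a datum with $D\neq0$, a number $K>0$, and a bounded open
neighbourhood $N$ of the closure of $B_0\cup B_s$. There is $\theta>0$
such that the following holds for $\eps<\theta$. Let $\sigma$ be a
$\theta\eps^3$-perturbation of $\sigma_\eps$. Suppose that
$P\supset\sigma$ has no other point in $\exp_x(\eps N)$, and that
$\V(p)\subset B(x,K\eps)$ for all $p\in\sigma$. Then $\V(\sigma)$
consists of exactly two points, and $\sigma$ has a free facet. If
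$\sigma=\sigma_\eps$, the two points are $x$ and a point whose coordinate
tends to $se$ as $\eps\to0$.
\end{lemma}

\begin{proof}
It suffices to show that the conclusions hold eventually along any
sequence of such configurations with $\eps<\theta\to0$. We may assume
$K>|s|$. Define $F_i$ and $G_\eps$ using the perturbed vertices, still
called $p_i$. This changes $F_i$ by $o(\eps^2)$ in $C^1$, so $G_\eps$
still converges to $G_0$.

As $\mu_0\neq0$, the points equidistant from all the $p_i$ are the zeros
of
\[
  \Psi_\eps=(F_2-F_1,\dots,F_m-F_1,G_\eps).
\]
The first $m-1$ components converge in $C^1$ to the linear functions
$-2rb\ip{y}{u_i-u_1}$, whose common kernel is $\R e$. By \eqref{eq:G},
the limit of $\Psi_\eps$ has exactly the zeros $0$ and $se$, and its
derivative is invertible at both. So $\Psi_\eps$ eventually has exactly
two zeros in $|y|\leq K$, and they converge to $0$ and $se$.

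The $\mu_i$ take both signs. Choose $j$ so that $\mu_jG_0(\xi e)\geq0$
exactly when $\xi$ is between $0$ and $s$. Let $Y_\eps$ be the set of $y$
with $|y|\leq K$ at which the $F_i$, $i\neq j$, have a common value that
is at most $F_j$. It contains $\V(\sigma\setminus\{p_j\})$ and the two
zeros. On $Y_\eps$ we have $\mu_jG_\eps\geq0$, and the $u_i$ with
$i\neq j$ are affinely independent. Hence every accumulation point of the
sets $Y_\eps$ has the form $\xi e$, with $\xi$ between $0$ and $s$.

By \eqref{eq:pencil}, the closed balls centred on $Y_\eps$ with the
$p_i$, $i\neq j$, on their boundary eventually all lie in
$\exp_x(\eps N)$. Thus $\tau\subset\sigma$ on $Y_\eps$. It follows that
the two zeros make up $\V(\sigma)$, and that $\sigma\setminus\{p_j\}$ is
free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Choose $x$ and $e$ with $J_e^\circ\neq0$. The tuples $u$ with
$|u_i-u_j|>1$ for all $i\neq j$ form an open set. It is nonempty, because
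the cross-polytope in $e^\perp$ has $2(m-1)\geq m+1$ vertices. The
functions $\mu_i^2$ and $D^2$ are analytic on the connected manifold
$(S^{m-2})^{m+1}$, and none vanishes identically (for $D$, by
Lemma~\ref{lem:D}). So we can pick $u$ in this open set with all of them
nonzero.

Take $r<1$ close to $1$ and $h$ close to $0$, so that $rb|u_i-u_j|>1$ for
$i\neq j$. Fix $r<r_1<r_2<1$. Take $\beta$ so small that the closure of
$B_0\cup B_s$ lies in $N=\{|y|<r_1\}$. Let $2\theta$ be the constant of
Lemma~\ref{lem:free} for $K=4$, and let $\eps$ be small.

We construct $P$ at random, in three stages. First move each vertex of
$\sigma_\eps$ to a uniform point within distance $\theta\eps^3$. The
resulting set $\sigma$ lies in $B(x,\eps)$, and its points are more than
$\eps$ apart. Second, let $A=\{y\mid r_2\eps<d(x,y)<\eps\}$. As long as
the open set of points of $A$ at distance more than $\eps$ from all
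chosen points is nonempty, add a uniform point of that set. Third, do the
same with $\M$ in place of $A$. The process stops by compactness. The
points of $P$ are more than $\eps$ apart, and $R\leq\eps$ everywhere.

After the second stage, each $y\in A$ lies in the closed $\eps$-ball
about some chosen point. That ball is convex and contains $x$, so it
contains the geodesic from $x$ to $y$. These geodesics cover $B(x,\eps)$.
The third stage therefore adds no point of $B(x,\eps)$, and
$P\setminus\sigma$ avoids $B(x,r_2\eps)$. Any $\theta\eps^3$-perturbation
of $P$ is $2\eps$-dense and so satisfies the hypotheses of
Lemma~\ref{lem:free}. Its Delaunay complex has a free facet.

It remains to see that, almost surely, $P$ is generic and $R<\eps$. Each
point has an absolutely continuous law given its predecessors, so it is
enough to show that the exceptional tuples form null sets. The
$(m+2)$-tuples equidistant from a point lie in the image of the smooth
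map $(z,t,v_0,\dots,v_{m+1})\mapsto(\exp_z tv_i)_i$, where the $v_i$ are
unit vectors at $z$. Its domain has dimension $m(m+2)-1$, so the image is
null. Next suppose that $R$ attains the maximum value $\eps$ at $z$. The
unit vectors from $z$ towards $\tau(z)$ have $0$ in their convex hull, as
otherwise $R$ could be increased. They include a minimal linearly
dependent family $v_0,\dots,v_k$, with $1\leq k\leq m$. Such tuples
$(z,v_0,\dots,v_k)$ form a manifold of dimension
$m+k(m-1)+(k-1)=m(k+1)-1$. The tuples $(\exp_z\eps v_i)_i$ therefore form
a null set in $\M^{k+1}$.
\end{proof}

\section{A criterion for intrinsic Delaunay triangulations}
\label{sec:criterion}

We next show that Theorem~\ref{thm:nets} is sharp. Part (a) below is
described as folklore in~\cite{BDGM}, and we prove it for completeness.

\begin{theorem}\label{thm:converse}
For every $\M$ there are $\eps_0,\Theta>0$ such that the following hold
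for $0<\eps<\eps_0$.
\begin{enumerate}[label=(\alph*)]
\item If $\M$ has constant curvature, then the Delaunay complex of every
generic $\eps$-dense set triangulates $\M$.
\item Every $\eps$-net has a generic $\Theta\eps^3$-perturbation whose
Delaunay complex triangulates $\M$.
\end{enumerate}
\end{theorem}

The proof rests on a criterion that will also be used for random samples.
That a nerve is a triangulation when the Voronoi faces are balls is the
idea behind the closed ball property of Edelsbrunner and Shah~\cite{ES}.
We verify that they are balls by means of Lagrange multipliers, which
Bauer and Edelsbrunner~\cite{BE} used to describe smallest empty spheres
in Euclidean space.

Write $g$ for the metric tensor. There is $C_0>0$ with
$\|\Hess f_p(y)-2g\|\leq C_0\,d(p,y)^2$ whenever $d(p,y)\leq6\rho_*$. Put
$c_0=1/(9C_0)$, and decrease $\rho_*$ so that $\rho_*^2<c_0$.

\begin{definition}\label{def:bad}
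Let $R(x)<\rho_*$. We call $x$ a \emph{vertex} if $|\tau(x)|=m+1$.
\emph{Multipliers} at $x$ are real numbers $\lambda_p$, $p\in\tau(x)$,
such that
\[
  \sum\lambda_p=1,\qquad\sum\lambda_p\nabla f_p(x)=0 .
\]
The point $x$ is
\begin{itemize}
\item \emph{steep} if it has multipliers with
$R(x)^2\sum|\lambda_p|\geq c_0$;
\item \emph{stationary} for a nonempty set $\nu\subset\tau(x)$ if it has
multipliers with $\lambda_p\leq0$ for all $p\notin\nu$;
\item a \emph{defect} if it is stationary for some $\nu$ such that
$\V(\nu)$ contains a point $y\neq x$ with $R(y)\leq R(x)$;
\item \emph{bad} if it is a vertex and a defect, or if it is steep and
not a vertex.
\end{itemize}
We call $P$ \emph{regular} if the vectors $\nabla f_p(x)$, $p\in\tau(x)$,
are affinely independent whenever $R(x)<\rho_*$, and all multipliers at
vertices are nonzero.
\end{definition}

Whether $x$ is bad depends only on the points of $P$ within distance
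$3R(x)$ of $x$. If $P$ is regular, then $|\tau(x)|\leq m+1$ and
multipliers are unique when they exist.

Almost every configuration of a given size is regular. Indeed, the map
$(x,p_0,\dots,p_k)\mapsto(f_{p_i}(x)-f_{p_0}(x))_{1\leq i\leq k}$ is a
submersion where $0<d(x,p_i)<\rho_*$ for all $i$. Parametric
transversality then gives affine independence for almost all
$(p_0,\dots,p_k)$. If a multiplier at a vertex $x$ vanishes, then $m$ of
the unit vectors $w_i$ from $x$ towards $\tau(x)$ are linearly dependent.
Such $(x,R,w)$ form a null set in a manifold of dimension $m(m+1)$, so
the tuples $(\exp_xRw_i)_i$ form a null set in $\M^{m+1}$.

\begin{lemma}\label{lem:convex}
Suppose that $x$ has multipliers $\lambda$ and is not steep. Then
$L=\sum\lambda_pf_p$ satisfies $\Hess L\geq g$ on the closed ball of
radius $2R(x)$ about $x$, and $x$ is not a defect. In particular, all
defects and all bad points are steep.
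\end{lemma}

\begin{proof}
On that ball, $\|\Hess L-2g\|\leq9C_0R(x)^2\sum|\lambda_p|\leq1$. The
ball is convex and $\nabla L(x)=0$, so $x$ is the unique minimiser of $L$
on it. Suppose that $\lambda_p\leq0$ for $p\notin\nu$, and that
$y\in\V(\nu)\setminus\{x\}$ has $R(y)\leq R(x)$. Then $y$ is in the ball,
and
\[
  R(x)^2=L(x)<L(y)
  =R(y)^2+\sum_{p\notin\nu}\lambda_p\bigl(f_p(y)-R(y)^2\bigr)\leq R(y)^2,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $P$ is regular and $\rho_*$-dense, and there are no bad points, then
$\Del(P)$ triangulates~$\M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:convex} there are no defects. Fix $\nu\in\Del(P)$ and
$p\in\nu$. Write $V=\V(\nu)$ and $\ell_q=f_q-f_p$. At each $x\in V$ the
differentials of the $\ell_q$, $q\in\tau(x)\setminus\{p\}$, are linearly
independent. Near $x$, the set $V$ is given by
\begin{equation}\label{eq:corner}
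  \ell_q=0\quad(q\in\nu),\qquad
  \ell_q\geq0\quad(q\in\tau(x)\setminus\nu).
\end{equation}
The equations define, near $V$, a submanifold $\Sigma$ of dimension
$m+1-|\nu|$. Thus $V$ is a compact manifold with corners of that
dimension, and its interior is the nonempty set $\{\tau=\nu\}$. We claim
that $V$ is homeomorphic to a closed ball.

Call $X\in T_x\Sigma$ \emph{inward} if $d\ell_q(X)>0$ for all
$q\in\tau(x)\setminus\nu$. Suppose that no inward vector at $x$ has
$df_p(X)<0$. By Gordan's alternative and the independence of the
$d\ell_q$, we can write $df_p=\sum_{q\in\tau(x)\setminus\{p\}}a_q\,d\ell_q$
at $x$, with $a_q\geq0$ for $q\notin\nu$. Then $x$ is stationary for
$\nu$, with $\lambda_q=-a_q$ and $\lambda_p=1+\sum a_q$. In particular, a
minimiser $x_*$ of $f_p=R^2$ on $V$ is stationary. Any other stationary
point would be a defect, so there is none. If $\dim V=0$, every point is
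stationary and the claim follows. Otherwise, a partition of unity gives a
smooth inward vector field $X$ on $V\setminus\{x_*\}$ with $df_p(X)<0$.

Choose coordinates $y$ on $\Sigma$, centred at $x_*$, that include the
$\ell_q$ with $q\in\tau(x_*)\setminus\nu$. In them $V$ is locally a
convex cone. With the multipliers at $x_*$ and $L=\sum\lambda_qf_q$, we
have $f_p=L+\sum_{q\notin\nu}|\lambda_q|\ell_q$ on $\Sigma$. The radial
derivative of $f_p$ is therefore
\[
  (df_p)_y(y)=(dL)_y(y)+\sum_{q\in\tau(x_*)\setminus\nu}|\lambda_q|\,\ell_q(y).
\]
This is positive for small nonzero $y\in V$. To see it, suppose first
that $x_*$ is not a vertex. Then it is not steep, so $L$ has a
nondegenerate minimum there and the first term is positive. If $x_*$ is a
vertex, the $\ell_q$ are all of the coordinates and the $\lambda_q$ are
nonzero. The sum is then at least a positive multiple of $|y|$, while the
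first term is $O(|y|^2)$.

Fix $\delta>0$ such that the radial derivative is positive on
$V\cap\{0<|y|\leq2\delta\}$. Let $\chi$ be a smooth function with values
in $[0,1]$, equal to $1$ on $|y|\leq\delta$ and supported in
$|y|<2\delta$. Consider
\[
  Y=\chi\cdot(z-y)+(1-\chi)X .
\]
For $z=0$ we have $df_p(Y)<0$ on the compact set
$V\setminus\{|y|<\delta\}$. The same holds for some interior point $z$ of
$V$ with $|z|<\delta$, which we now fix. The field $Y$ is inward at every
boundary point. Each forward orbit thus stays in $V$, enters the convex
set $O=V\cap\{|y|\leq\delta\}$, and then runs straight towards $z$.

Let $S$ be a small sphere about $z$ in the interior of $O$. A backward
orbit from $S$ leaves $O$ and does not return. Outside $O$ the function
$f_p$ increases along it at a rate bounded below, so the orbit reaches
$\partial V$ in finite time. It then leaves $V$ at once, since $Y$ is
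inward, and so the hitting time is continuous on $S$. The flow identifies
the part of $V$ on or outside $S$ with $S\times[0,1]$. This proves the
claim.

The Voronoi faces are now the closed cells of a regular CW decomposition
of $\M$, and $\V(\nu)\subset\V(\nu')$ if and only if $\nu\supset\nu'$. A
regular CW complex is homeomorphic to the order complex of its poset of
cells~\cite{Bjorner}. Here that order complex is the barycentric
subdivision of $\Del(P)$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $x$ be steep, with $R(x)\leq\rho\leq2\rho_*$ and
$\tau(x)=\{p_0,\dots,p_k\}$, where $k\leq m$. Number the points so that
$|\lambda_0|$ is largest. Then $k\geq1$, and the coordinates $y$ of $x$
and $v_i$ of $p_i$ in the $\rho$-chart at $p_k$ satisfy $|y|\leq1$,
$|v_i|\leq2$ and
\begin{equation}\label{eq:flat}
  \dist\bigl(v_0,\spn(v_1,\dots,v_{k-1})\bigr)\leq C\rho^2,\qquad
  \bigl|\,|y-v_i|^2-|y|^2\bigr|\leq C\rho^2 .
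\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is excluded by $\rho_*^2<c_0$. The second estimate follows
from \eqref{eq:dist}. Differentiating \eqref{eq:dist} in $y$ and using
the multipliers gives $\sum\lambda_iv_i=y+O(\rho^2\sum|\lambda_i|)$. By
steepness, $|y|\leq\rho^2\sum|\lambda_i|/c_0$. Now use $v_k=0$ and divide
by $\lambda_0$.
\end{proof}

We will use the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS} in the
following form. Let finitely many events $A_i$ be indexed by the nodes of
a graph, each event being independent of the family of those not adjacent
to it. For numbers $t_i\in[0,1)$,
\begin{equation}\label{eq:LLL}
  \Prob(A_i)\leq t_i\prod_{j\sim i}(1-t_j)\ \text{ for all }i
  \quad\Longrightarrow\quad
  \Prob(\text{no $A_i$ occurs})\geq\prod_i(1-t_i).
\end{equation}
It has been applied to perturbations of Delaunay-type complexes before;
see~\cite{BDGlll,AL}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
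(a) Let $\eps\leq\rho_*$. Near $p\in P$ use the projective model of the
geometry (affine, gnomonic or Klein), in which bisectors are hyperplanes.
Since $\V(p)\subset B(p,\rho_*)$, this cell is a convex polytope, and the
nonempty sets $\V(\nu)$ with $p\in\nu$ are faces of it. At an extreme
point the active constraints have rank $m$, and by genericity there are
at most $m$ of them. Every face contains an extreme point, so the active
constraints are independent everywhere. Thus the Voronoi faces have the
local form \eqref{eq:corner} and are closed balls. The last paragraph of
the proof of Lemma~\ref{lem:criterion} applies.

(b) Assume that $\Theta\eps^2\leq1/4$ and $6\eps<\rho_*$. Move each
$p\in P$ independently to a uniform point $p'$ of $B(p,\Theta\eps^3)$.
The new set is $2\eps$-dense, and almost surely it is generic and
regular. Consider the tuples $(p_0,\dots,p_k)$ of distinct points of $P$,
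with $1\leq k\leq m$ and diameter at most $5\eps$. To each we attach the
event that $(p_0',\dots,p_k')$ satisfies the first estimate in
\eqref{eq:flat} with $\rho=2\eps$. Given $p_1',\dots,p_k'$, this event
confines $p_0'$ to a slab of width $C\eps^3$ in normal coordinates, so
its probability is at most $C/\Theta$. As $P$ is a net, each tuple shares
points with at most $C$ others. For a large constant $\Theta$,
\eqref{eq:LLL} with $t_i=1/2$ shows that with positive probability none
of the events occurs. There is then no steep point, by
Lemma~\ref{lem:flat}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{The probability of an obstruction}
\label{sec:random}

Let $P_n$ be a Poisson process on $\M$ with intensity measure $n\vol$.
Define
\[
  \En(\M)=\int_\M\int_{|e|=1}|J_e^\circ|^2\,de\,dx .
\]
Let $U=U(r,h,s)$ be the volume of $B_0\cup B_s$. This is the union of two
balls in $\R^m$ with radii $r$ and $(r^2-2rhs+s^2)^{1/2}$ whose centres
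are $|s|$ apart. Put
\[
  \gamma_m=\frac{\omega^{m+1}}{18(m+1)(m-1)^m}
  \int_0^\infty\!\!\int_0^1\!\!\int_0^{2rh}
  r^{m^2+1}(1-h^2)^{(m^2-1)/2}\,s\,\exp(-U)\,ds\,dh\,dr .
\]
This constant is positive, and it is finite because $U\geq cr^m$.

\begin{theorem}\label{thm:random}
For every closed connected Riemannian manifold $\M$ of dimension
$m\geq3$,
\[
  \lim_{n\to\infty}\;n^{4/m-1}
  \log\Prob\bigl(\Del(P_n)\text{ triangulates }\M\bigr)
  =-\gamma_m\,\En(\M).
\]
In particular:
\begin{enumerate}[label=(\alph*)]
\item if $m=3$, the probability that $\Del(P_n)$ does not triangulate
$\M$ is $(\gamma_3\En(\M)+o(1))\,n^{-1/3}$;
\item if $m=4$, the probability that it does tends to
$\exp(-\gamma_4\En(\M))$;
\item if $m\geq5$ and the curvature is not constant, the probability that
it does tends to zero.
\end{enumerate}
\end{theorem}

Throughout this section $\eps=n^{-1/m}$ and $\Lambda=\gamma_m\En(\M)$, so
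that $n^{1-4/m}=n\eps^4$. We use the multivariate Mecke
formula~\cite[Chapter~4]{LP}: the expected sum of a nonnegative function
$\phi(\sigma,P_n)$ over ordered $k$-tuples $\sigma$ of distinct points of
$P_n$ equals $n^k\int_{\M^k}\Ex\,\phi(\sigma,P_n\cup\sigma)\,d\sigma$. We
also need, for $z\in\M$ and $\rho\leq\rho_*$, the bound
\begin{equation}\label{eq:void}
  \Prob\bigl(B(y,\rho)\text{ is empty for some $y$ with }
  d(y,z)\leq2\rho\bigr)\leq C\exp(-cn\rho^m).
\end{equation}
To obtain it, cover the possible centres by $C$ balls of radius $\rho/2$.
One of these must be empty.

The first step is to show that the sliver data of
Definition~\ref{def:datum} serve as coordinates for counting vertices. We
use two changes of variables of Blaschke--Petkantschin type.
See~\cite[Chapter~7]{SW} for Euclidean formulas of this kind,
and~\cite{CCE} for a Riemannian one.

For unit vectors $w_0,\dots,w_m\in T_x\M$, put
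$\Delta(w)=|\det(1,w_i)_i|$. For $R\leq2\rho_*$, the map
$(x,R,w)\mapsto(p_i)=(\exp_xRw_i)$ has Jacobian
\begin{equation}\label{eq:BP}
  \Delta(w)\,R^{m^2-1}\,(1+O(R^2)).
\end{equation}
Indeed, varying $w_i$ moves only $p_i$, tangentially to the geodesic
sphere, with area factor $R^{m-1}(1+O(R^2))$. By the first variation
formula, the radial displacement of $p_i$ is
$\delta R+\ip{\delta x}{w_i}$. The derivative is thus block triangular,
which gives \eqref{eq:BP}.

Next fix $x$ and $\eps$. Almost every $w$ arises from exactly one
$(e,u,h,\beta)$ as in Definition~\ref{def:datum}, because $w_1,\dots,w_m$
determine the hyperplane $\ip{\cdot}{e}=h$. In terms of height and
direction, the measure on the unit sphere is $b^{m-3}\,dh\,du_i$. A
variation of $(h,e)$ changes the height of $w_i$, $i\geq1$, measured
along the original $e$, by $\delta h-b\ip{u_i}{\delta e}$. This linear
map has determinant $\pm b^{m-1}\mu_0$, and varying the $u_i$ does not
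change heights. Hence
$dw_1\cdots dw_m=b^{m^2-2m-1}\mu_0\,de\,dh\,du_1\cdots du_m$. With these
variables fixed,
$dw_0=b_0^{m-3}\eps^2\mu_0^{-1}\,d\beta\,du_0$. Computing $\Delta$ as
base times height, we obtain
\begin{equation}\label{eq:sphere}
  \Delta(w)=\eps^2b^{m-1}|\beta|,\qquad
  \Delta(w)\,dw=\eps^4\,b^{m^2-m-2}\,b_0^{m-3}\,|\beta|\;de\,dh\,du\,d\beta .
\end{equation}
Since $m\geq3$, we have $b_0^{m-3}\leq1$ and, for $T>0$,
\begin{equation}\label{eq:dom}
  \int_{b^{m-1}|\beta|\leq T}b^{m^2-m-2}\,|\beta|\,d\beta
  =b^{m(m-3)}T^2\leq T^2 .
\end{equation}

Define a measure on sliver data by
\[
  d\eta=\frac{1}{(m+1)!}\,r^{m^2-1}\,b^{m^2-m-2}\,|\beta|\;
  d\beta\,dh\,dr\,du\,de\,dx .
\]
Let $Q$ be a property that a vertex may have. Given a datum, let
$\pi_\eps$ be the probability that, for the point set
$P_n\cup\sigma_\eps$, we have $\tau(x)=\sigma_\eps$ and $x$ has property
$Q$. Put $\pi_\eps=0$ if $\eps r\geq\rho_*$ or $|h_0|\geq1$. The Mecke
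formula, the area formula, \eqref{eq:BP} and \eqref{eq:sphere} give
\begin{equation}\label{eq:count}
  \Ex\,\#\{\text{vertices of $P_n$ with property }Q\}
  =n\eps^4\int a_\eps\,\pi_\eps\,d\eta ,
\end{equation}
where $0\leq a_\eps\leq C$ and $a_\eps\to b^{m-3}$ pointwise. The area
formula counts each circumcentre of a tuple separately, so no uniqueness
of circumcentres is assumed.

When $D\neq0$, \eqref{eq:s} gives
$|\beta|\,d\beta=\frac1{36}r^2b^4D^2|s|\,ds$. Together with
Lemma~\ref{lem:D}, this yields
\begin{equation}\label{eq:Lambda}
  \int b^{m-3}\exp(-U)\,\one\{0<s<2rh\}\,d\eta=\Lambda .
\end{equation}
The data with $s=2rh$ form a null set.

Finally, let $x$ be a vertex, and let $w_i$ be the unit vectors from $x$
towards $\tau(x)$. Multipliers satisfy $\sum\lambda_i(1,w_i)=(1,0)$, so
$|\lambda_i|\,\Delta(w)\leq1$ by Cramer's rule. Therefore
\begin{equation}\label{eq:steep}
  \Delta(w)\leq CR(x)^2\qquad\text{at a steep vertex.}
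\end{equation}

\begin{lemma}\label{lem:volume}
Let $z\in\M$, $\rho\leq2\rho_*$ and $1\leq k\leq m$. Consider the tuples
in $\M^{k+1}$ that can occur as $\tau(x)$ for a steep point
$x\in B(z,\rho)$ with $R(x)\leq\rho$. They form a set of volume at most
$C\rho^{m(k+1)+4}$. If $k<m$, the volume is $o(\rho^{m(k+1)+4})$ as
$\rho\to0$, uniformly in $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:sphere} and \eqref{eq:dom} we have
$\int_{\Delta\leq t}\Delta\,dw\leq Ct^2$. With \eqref{eq:BP} and
\eqref{eq:steep}, this proves the case $k=m$.

Let $k<m$, and order the tuple as in Lemma~\ref{lem:flat}. Then
$p_k\in B(z,2\rho)$. It suffices to consider the tuples
$(v_0,\dots,v_{k-1})$ with $|v_i|\leq2$ that satisfy \eqref{eq:flat} for
some $|y|\leq1$, and to show that their Lebesgue measure is at most
$C\rho^4$ and is $o(\rho^4)$. This set does not depend on $z$ or $p_k$.
Fix linearly independent $v_1,\dots,v_{k-1}$, with span $E$. The point
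$v_0$ lies within $C\rho^2$ of $E$, so it ranges over a set of measure at
most $C\rho^{2(m-k+1)}$. This gives both claims if $k\leq m-2$, and the
first if $k=m-1$.

For $k=m-1$ we have $\dim E\geq1$. By the second estimate in
\eqref{eq:flat}, as $\rho\to0$ the possible $v_0$ accumulate only on the
sphere in $E$ through $0,v_1,\dots,v_{k-1}$. This sphere is a compact
null subset of $E$, so the possible $v_0$ have measure $o(\rho^4)$.
Dominated convergence in $v_1,\dots,v_{k-1}$ completes the proof.
\end{proof}

The next lemma is a converse to Lemma~\ref{lem:free}. In the limit, a
vertex can be a defect only if its simplex has a second Delaunay ball
that is no larger than the first. This is why our upper and lower bounds
have the same constant.

\begin{lemma}\label{lem:defect}
Fix a sliver datum, and consider the point sets $P$ for which
$\tau(x)=\sigma_\eps$ and $x$ is a defect. If $s\notin(0,2rh]$, there is
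no such set for small $\eps$. If $s\in(0,2rh]$ and $H\subset B_0\cup B_s$
is compact, then for small $\eps$ every such set is disjoint from
$\exp_x(\eps H)$.
\end{lemma}

\begin{proof}
Take such sets along a sequence $\eps\to0$. It is enough to show that
$s\in(0,2rh]$, and that $\exp_x(\eps H)$ is eventually empty along a
subsequence. Let $\nu$ be as in the definition of a defect, and let
$y_\eps\neq0$ be the coordinate of the other point of $\V(\nu)$. Then
$|y_\eps|\leq2r$. The $F_i(y_\eps)$ with $p_i\in\nu$ have a common value
$F_\nu\leq r^2$, and the remaining $F_i(y_\eps)$ are at least $F_\nu$.

The $e$-component of $\sum\lambda_iw_i=0$ gives
$\eps^2\lambda_0=-h\mu_0/\beta$. The vectors $w_1,\dots,w_m$ are fixed
and linearly independent, and $\sum\mu_iw_i\to0$. Hence
$\eps^2\lambda_i\to-h\mu_i/\beta$ for every $i$. For small $\eps$,
stationarity thus implies that $\mu_i/\beta>0$ whenever $p_i\notin\nu$.
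So all terms are nonnegative in the sum
\begin{equation}\label{eq:sign}
  \eps^2G_\eps(y_\eps)/\beta
  =\sum_{p_i\notin\nu}(\mu_i/\beta)\bigl(F_i(y_\eps)-F_\nu\bigr).
\end{equation}
Since $G_\eps(0)=0$ and $G_\eps$ is bounded in $C^1$, it follows that
$F_i(y_\eps)-F_\nu=O(\eps^2|y_\eps|)$ for all $i$. Here and below in this
proof, implied constants may depend on the datum.

On the other hand, $F_i(0)=r^2$ and \eqref{eq:dist} give
$F_i(y)=|y-rw_i|^2+O(\eps^2|y|)$. Comparing the $F_i$ for $i\geq1$, we
find that $y_\eps=\xi_\eps e+O(\eps^2|y_\eps|)$, where
$\xi_\eps=\ip{y_\eps}{e}$. In particular, $\xi_\eps\neq0$ and
$y_\eps/\xi_\eps\to e$. Pass to a subsequence with $\xi_\eps\to\xi$. From
\[
  0\geq F_\nu-r^2=\xi_\eps\bigl(\xi_\eps-2rh+o(1)\bigr)
\]
we get $\xi_\eps>0$ eventually, and $\xi\leq2rh$. By \eqref{eq:sign}, the
$C^1$ convergence of $G_\eps$, and \eqref{eq:G},
\[
  0\leq\frac{G_\eps(y_\eps)}{\beta\xi_\eps}
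  =\frac1\beta\int_0^1(dG_\eps)_{ty_\eps}(y_\eps/\xi_\eps)\,dt
  \;\longrightarrow\;-2r(1-\xi/s).
\]
This includes the case $\xi=0$. We conclude that $0<s\leq\xi\leq2rh$. The
Delaunay balls centred at $0$ and $y_\eps$ converge to $B_0$ and $B_\xi$.
By \eqref{eq:pencil}, they eventually cover $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\rho_j=2^j\eps$, for those $j\geq0$ with $\rho_j\leq2\rho_*$. For
each $j$ choose a $\rho_j$-net, and partition $\M$ into Borel sets
$Z\subset B(z,\rho_j)$, one for each point $z$ of the net. We call these
the \emph{blocks} of level $j$. There are at most $Cn$ blocks at each
level.

\medskip\noindent
\emph{The lower bound.}
Apply \eqref{eq:count} to the property of being a defect. By
Lemma~\ref{lem:convex} and \eqref{eq:steep}, and because $B(x,\eps r)$
must be empty,
\[
  \pi_\eps\leq\exp(-cr^m)\,\one\{b^{m-1}|\beta|\leq Cr^2\}.
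\]
This bound is $\eta$-integrable by \eqref{eq:dom}.
Lemma~\ref{lem:defect} gives
$\limsup\pi_\eps\leq\exp(-U)\one\{0<s\leq2rh\}$. By the reverse Fatou
lemma and \eqref{eq:Lambda},
\begin{equation}\label{eq:mean}
  \Ex\,\#\{\text{bad vertices}\}\leq(\Lambda+o(1))\,n\eps^4 .
\end{equation}

For a block $Z$ of level $j$, let $A_Z$ be the event that $Z$ contains a
bad point $x$ with $R(x)\leq\rho_j$ and, if $j\geq1$, with
$R(x)>\rho_j/2$. Every bad point gives rise to one of these events. The
event $A_Z$ requires a tuple as in Lemma~\ref{lem:volume}. For $j\geq1$
it also requires an empty ball of radius $\rho_j/2$ centred in $Z$. A
ball that is empty for $P_n\cup\sigma$ is empty for $P_n$, so the Mecke
formula and \eqref{eq:void} give
\begin{equation}\label{eq:AZ}
  \Prob(A_Z)\leq C\sum_{k=1}^m n^{k+1}\rho_j^{m(k+1)+4}\exp(-c2^{jm})
  \leq C\eps^4\exp(-c_12^{jm})
\end{equation}
for some $c_1>0$. For fixed $j$, the terms with $k<m$ may be replaced by
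$o(\eps^4)$, uniformly in $Z$, by Lemma~\ref{lem:volume}. The bound
\eqref{eq:AZ} is summable in $j$. Hence bad points that are not vertices
contribute $o(n\eps^4)$ in total, and \eqref{eq:mean} gives
\[
  \sum_Z\Prob(A_Z)\leq(\Lambda+o(1))\,n\eps^4 ,
\]
where the sum is over the blocks of all levels.

The event $A_Z$ depends only on $P_n\cap B(z,4\rho_j)$. Declare two
blocks adjacent when these balls meet. A block of level $j$ is adjacent
to at most $C2^{jm}$ blocks of any given level. Put
$t_Z=\Prob(A_Z)\exp(\eps2^{jm})$. For small $\eps$, \eqref{eq:AZ} gives
$t_Z\leq C\eps^4\exp(-c_12^{jm}/2)$, and so
\[
  \prod_{Z'\sim Z}(1-t_{Z'})\geq\exp(-C\eps^42^{jm})\geq\exp(-\eps2^{jm}).
\]
Thus \eqref{eq:LLL} applies. Moreover,
\[
  \sum_Z\bigl(t_Z-\Prob(A_Z)\bigr)
  \leq Cn\eps^4\sum_{j\geq0}\exp(-c_12^{jm})\bigl(\exp(\eps2^{jm})-1\bigr)
  =o(n\eps^4).
\]
As $\max t_Z\to0$, the probability that there is no bad point is at least
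$\exp(-(\Lambda+o(1))n\eps^4)$.

The set $P_n$ is almost surely regular. By \eqref{eq:void}, it fails to
be $\rho_*$-dense with probability at most $C\exp(-cn)$. Subtracting this
changes the logarithm of our bound by $o(n\eps^4)$.
Lemma~\ref{lem:criterion} now gives
\[
  \log\Prob\bigl(\Del(P_n)\text{ triangulates }\M\bigr)
  \geq-(\Lambda+o(1))\,n\eps^4 .
\]

\medskip\noindent
\emph{The upper bound.}
Fix $K\geq1$. Call a vertex $x$, with $\sigma=\tau(x)$, a \emph{witness}
if
\begin{enumerate}[label=(\roman*)]
\item $\Delta(w)\leq K\eps^2$, and $\V(p)\subset B(x,K\eps)$ for all
$p\in\sigma$;
\item $R(y)<R(x)$ for every other point $y$ of $\V(\sigma)$;
\item $\sigma$ has a free facet.
\end{enumerate}
If there is a witness, $\Del(P_n)$ does not triangulate $\M$. By (ii),
distinct witnesses have distinct simplices. A cell $\V(p)$ is connected,
since it contains the minimising geodesics from its points to $p$. The
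three conditions can therefore be read off from $\tau$ on the closed ball
of radius $K\eps$ about $x$. They depend only on the sample points within
$3K\eps$ of $x$.

Let $W$ be the number of witnesses. Fix a datum with $0<s<2rh$,
$2r\leq K$ and $b^{m-1}|\beta|\leq K$, and let $N$ be as in
Lemma~\ref{lem:free}. The ball $B_s$ has smaller radius than $B_0$. So,
for small $\eps$, that lemma shows that $x$ is a witness for
$P_n\cup\sigma_\eps$ provided that $P_n$ misses $\exp_x(\eps N)$ and the
cells of the $p_i$ lie in $B(x,K\eps)$. If the latter condition fails,
there is an empty ball of radius $K\eps/2$ centred at distance $K\eps$
from $x$. Using \eqref{eq:void} and letting $N$ shrink, we get
\[
  \liminf\pi_\eps\geq\max\{0,\exp(-U)-C\exp(-cK^m)\}.
\]
Fatou's lemma in \eqref{eq:count}, followed by monotone convergence and
\eqref{eq:Lambda}, gives
\begin{equation}\label{eq:W}
  \Ex W\geq(\Lambda_K-o(1))\,n\eps^4,\qquad
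  \text{where }\Lambda_K\to\Lambda\text{ as }K\to\infty .
\end{equation}

Let $W'$ count the witnesses that have another witness within $10K\eps$.
We claim that $\Ex W'=o(n\eps^4)$. In \eqref{eq:count} only data with
$r\leq K$ and $b^{m-1}|\beta|\leq K$ contribute, and these have finite
$\eta$-measure. It thus suffices to show that $\pi_\eps\to0$ for each
datum.

A second witness $x'$ has a simplex $\sigma'\neq\sigma_\eps$ in
$B(x,11K\eps)$. By (i), its Euclidean volume in the $\eps$-chart at $x'$
is $O(\eps^2)$. The squared volume of a simplex is a polynomial in its
squared edge lengths. By \eqref{eq:dist}, the volume of $\sigma'$ in the
$\eps$-chart at $x$ is therefore at most $C_K\eps$, where $C_K$ depends
only on $K$ and $\M$. Now $\sigma'$ consists of a proper subset of
$\sigma_\eps$ and at least one point of $P_n$. Since all $\mu_i\neq0$,
each proper subset of $\sigma_\eps$ converges in the chart to an affinely
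independent set. The Lebesgue measure of its completions, within
$|y|\leq11K$, to an $m$-simplex of volume at most $C_K\eps$ thus tends to
zero. The intensity of $P_n$ in the chart is bounded, so by the Mecke
formula the expected number of such $\sigma'$ tends to zero. This proves
the claim.

For each block $Z$ of level $0$, let $I_Z$ be the indicator that $Z$
contains a witness. It depends only on $P_n\cap B(z,4K\eps)$. Declare two
blocks adjacent when these balls meet. Disjoint families of the $I_Z$
with no adjacency between them are independent. Under this condition,
Janson's version of Suen's inequality~\cite[Theorem~2]{Janson} states
that
\[
  \Prob\Bigl(\sum_ZI_Z=0\Bigr)\leq
  \exp\Bigl(-\sum_Z\Ex I_Z
  +\exp(2\delta)\sum_{\{Z,Z'\}:\,Z\sim Z'}\Ex I_ZI_{Z'}\Bigr),
  \qquad\delta=\max_Z\sum_{Z'\sim Z}\Ex I_{Z'} .
\]
The degrees, and hence $\delta$, are at most $C_K$. Witnesses in equal or
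adjacent blocks are within $10K\eps$ of each other. Therefore
$\sum I_Z\geq W-W'$ and $\sum_{Z\sim Z'}I_ZI_{Z'}\leq C_KW'$. With
\eqref{eq:W} and the claim, we obtain
\[
  \log\Prob\bigl(\Del(P_n)\text{ triangulates }\M\bigr)
  \leq-(\Lambda_K-o(1))\,n\eps^4 .
\]
Letting $n\to\infty$ and then $K\to\infty$ proves the limit formula.
Statements (a), (b) and (c) follow from it directly.
\end{proof}

\section{Discussion}

It was suggested in~\cite{BDGM} that only a very restricted class of
metrics could escape the obstruction. Theorems~\ref{thm:nets}
and~\ref{thm:converse} identify that class: for $m\geq3$, density and
genericity guarantee a Delaunay triangulation precisely when the
curvature is constant. On a manifold such as $S^2\times S^1$, which
carries no metric of constant curvature, every metric is affected. Our
threshold $\eps_0$ is not explicit, whereas the particular example
of~\cite{BDGM} is stated for all $\eps$ below half the injectivity
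radius.

Lemma~\ref{lem:free} also bears on the assumption, made for instance
in~\cite[(A$_4$)]{CCE}, that $m+1$ points have at most one small
circumscribing ball. If $m\geq3$ and the curvature is not constant, this
fails on a nonempty open set of configurations at every small scale.

The integral $\En(\M)$ can be written in terms of the Weyl tensor
$\mathcal{W}$ and the trace-free Ricci tensor $\Ric^\circ$. Averaging
$|J_e^\circ|^2=|J_e|^2-\Ric(e,e)^2/(m-1)$ over unit vectors gives
\[
  \En(\M)=\frac{\vol(S^{m-1})}{m(m+2)}\int_\M
  \Bigl(\frac32\,|\mathcal{W}|^2
  +\frac{m(m+1)}{(m-1)(m-2)}\,|\Ric^\circ|^2\Bigr)\,dx ,
\]
where the squared norms are sums of squares of all components in an
orthonormal frame. This integral is invariant under rescaling of the
metric when $m=4$. That agrees with Theorem~\ref{thm:random}(b), since a
limiting probability cannot depend on the unit of length.

Benjamini and Schramm~\cite{BS}, in work on Voronoi percolation, studied
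the local discrepancies between random Delaunay complexes for two
conformally related metrics. The defects counted here are of a different
kind: they are defined by a single metric, and they affect the
topological type of the complex. However, a simplex with a free facet can
be collapsed without changing the homotopy type. Our results therefore
leave open the dimension from which $\Del(P_n)$ typically fails to be
homotopy equivalent to $\M$.

\end{document}
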